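\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\orn}{\operatorname{or}}
\newcommand{\kgb}{\kappa_G^{\rm b}}
\newcommand{\ksb}{\kappa_\Sigma^{\rm b}}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Hc}{\mathcal H}

\begin{document}
\title[Weakly maximal representations]
{Integrality and distortion of weakly maximal representations}
\author{Claude}
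\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the structure theory of weakly maximal representations of surface
groups into Lie groups of Hermitian type. The Toledo number is an integer
multiple of the Euler characteristic, which determines its range exactly. If
it is nonzero, every nonperipheral element has positive translation length.
For closed surfaces, the two largest values of the Toledo number, when
nonzero, force a quasi-isometric embedding. In general this last conclusion is
false: in every genus we construct a weakly maximal representation into
$\PSp(14,\RR)$ with nonzero Toledo number whose conjugacy class is fixed by a
Dehn multitwist.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface with $\chi(\Sigma)<0$,
possibly with boundary, and let $\Gamma=\pi_1(\Sigma)$. Higher Teichm\"uller
theory looks for parts of $\Hom(\Gamma,G)$ which behave like the set of
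Fuchsian representations. When $G$ is of Hermitian type the basic example is
the set of maximal representations. These are discrete and faithful
\cite{BIW10}. For closed $\Sigma$ they are also quasi-isometric embeddings,
and the mapping class group acts properly on their conjugacy classes
\cite{BILW,W,HS}.\\

Let $r$ be the real rank of $G$ and let $\kgb$ be its bounded K\"ahler class,
normalized as in \cite{BBHIW17} so that $\|\kgb\|=r/2$. The Toledo number of a
representation $\rho:\Gamma\to G$ satisfies
\[
|T(\rho)|\le 2\|\rho^*\kgb\|\,|\chi(\Sigma)|\le r\,|\chi(\Sigma)|,
\]
and $\rho$ is maximal if $T(\rho)=r|\chi(\Sigma)|$. Ben Simon, Burger,
Hartnick, Iozzi and Wienhard \cite{BBHIW11,BBHIW17} studied the following
larger class, which goes back to Wienhard's thesis.

\begin{defi}
A representation $\rho$ is \emph{weakly maximal} if
$T(\rho)=2\|\rho^*\kgb\|\,|\chi(\Sigma)|$.
\end{defi}

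By \cite[Proposition~3.2]{BBHIW17} this is equivalent to
\begin{equation}\label{eq:lambda}
\rho^*\kgb=\lambda\,\ksb\qquad\text{for some }\lambda\ge0,
\end{equation}
where $\ksb$ is the bounded fundamental class of $\Sigma$. In this case
$T(\rho)=\lambda|\chi(\Sigma)|$. The main results announced in \cite{BBHIW11}
and proved in \cite[Theorems~1.3 and~1.5]{BBHIW17} say that $\lambda$ is
rational, with denominator bounded in terms of $G$, and that $\rho$ is discrete
and faithful if $\lambda\ne0$. A description in terms of invariant orders is
given in \cite{BBHIW16}. We know of no later improvement of these two theorems.
The next three sections contain
\begin{itemize}
\item the optimal form of the first theorem, namely
$\lambda\in\{0,1,\dots,r\}$, and two strengthenings of the second: there are no
accidental parabolics, and for closed $\Sigma$ and $\lambda\ge\max(r-1,1)$ the
representation is a quasi-isometric embedding;
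\item a counterexample to the statement one would like to have in place of
discreteness, that $\lambda\neq0$ always gives a quasi-isometric embedding of a
closed surface group;
\item the resulting position of weakly maximal representations in the
representation variety.
\end{itemize}
The positive results are obtained from the structure theorem of \cite{BBHIW17}
by the boundary map method of \cite{BIW07,BIW10}. Most of the work goes into
the counterexample, Theorem~\ref{thm:example}.

\section{Structure theorems for weakly maximal representations}

In this section $\rho:\Gamma\to G$ is weakly maximal and $\lambda$ is as in
\eqref{eq:lambda}.

\begin{thm}\label{thm:integer}
We have $T(\rho)=\lambda|\chi(\Sigma)|$ with $\lambda\in\{0,1,\dots,r\}$. If
$\lambda\ne0$ and $\rho$ is Zariski dense, then $\lambda\equiv r\pmod 2$.
\end{thm}

Thus the constant $n_G$ of \cite{BBHIW11} and the constant $\ell_G$ of
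\cite{BBHIW17} can both be taken to be $1$. If $G$ is linear, all the listed
values occur: use a polydisk $\SL(2,\RR)^r\to G$ and a representation which is
Fuchsian in $\lambda$ factors and trivial in the others.

Call $\gamma\in\Gamma\setminus\{1\}$ \emph{nonperipheral} if it is not
conjugate into the group of a boundary component.

\begin{thm}\label{thm:parabolic}
If $T(\rho)\ne0$, then $\rho(\gamma)$ has positive translation length on the
symmetric space of $G$ for every nonperipheral $\gamma$.
\end{thm}

\begin{thm}\label{thm:qi}
If $\Sigma$ is closed and $\lambda\ge\max(r-1,1)$, then $\rho$ is a
quasi-isometric embedding. In particular this holds whenever $r\le2$ and
$T(\rho)\neq0$.
\end{thm}

For the proofs we may assume that $\lambda>0$ and that $G$ is adjoint. Passing
to a finite cover of $\Sigma$ does not change $\lambda$, so we may also assume
that the Zariski closure of $\rho(\Gamma)$ is connected and that $\rho(\Gamma)$
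lies in the identity component $L$ of its group of real points. By
\cite[Theorem~1.6]{BBHIW17}, the quotient of $L$ by its K\"ahler radical is a
product $H=H_1\times\dots\times H_k$ of adjoint simple Hermitian groups of tube
type. The class $\kgb|_L$ is the pullback of a class
$\sum m_i\kappa^{\rm b}_{H_i}$, and we choose the complex structures so that
$m_i>0$. Let $r_i$ be the rank of $H_i$ and put $R=\sum m_ir_i$.

\begin{lemma}\label{lem:mi}
The numbers $m_i$ are integers, and $R\le r$.
\end{lemma}

\begin{proof}
A homomorphism $f:\mathfrak{sl}(2,\RR)\to\mathfrak g$ pulls the K\"ahler class
back to a multiple $m(f)$ of that of $\SL(2,\RR)$. Since pullback does not
increase norms, $|m(f)|\le r$. We claim that $m(f)\in\ZZ$. It suffices to treat
simple $\mathfrak g$. After a conjugation, $f$ respects Cartan decompositions
and maps the coroot $h\in\mathfrak{so}(2)_{\mathbb C}$ into the
complexification of a compact Cartan subalgebra. Let $\varpi$ be the
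fundamental weight of the noncompact simple root $\alpha$, regarded as a
character of $\mathfrak k$. At the base point the K\"ahler form is
proportional to $\varpi([\cdot,\cdot])$, so $m(f)$ is proportional to
$\varpi(f(h))$. For the disk associated with the long root $\alpha$ both
numbers equal $1$. Hence $m(f)=\varpi(f(h))$. This is an integer, because
$f(h)$ has integral eigenvalues in every finite-dimensional representation.

By Levi's theorem $\operatorname{Lie}(H)$ lifts to $\operatorname{Lie}(L)$. One
factor of a maximal polydisk of $H_i$ then gives $m(f)=m_i$, and the diagonal
of a maximal polydisk of $H$ gives $m(f)=R$.
\end{proof}

Realize $\Gamma$ as a lattice in $\PSL(2,\RR)$ by a hyperbolic structure of
finite area. Let $\check S=\prod\check S_i$ be the Shilov boundary of $H$. The
Maslov index $\beta_i$ of $\check S_i$ is locally constant on pairwise
transverse triples, and takes values in $\{-r_i,-r_i+2,\dots,r_i\}$ there. We
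use the following facts from \cite[\S4]{BIW07} and \cite[\S4]{BIW10}. The space
${\rm H}^2_{\rm b}(\Gamma,\RR)$ is the space of $\Gamma$-invariant alternating
$L^\infty$-cocycles on $(S^1)^3$, and $\ksb$ corresponds to $\frac12\orn$,
where $\orn$ is the orientation cocycle. Since $\Gamma\to H$ is Zariski dense,
there is an equivariant measurable map $\varphi:S^1\to\check S$ which sends
almost every pair to a transverse pair, and the pullback of
$\kappa^{\rm b}_{H_i}$ corresponds to
$\frac12\beta_i(\varphi,\varphi,\varphi)$. So \eqref{eq:lambda} becomes
\begin{equation}\label{eq:maslov}
\sum_i m_i\,\beta_i\big(\varphi(x),\varphi(y),\varphi(z)\big)
=\lambda\orn(x,y,z)\qquad\text{almost everywhere.}
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:integer} and~\ref{thm:qi}]
By \eqref{eq:maslov} and Lemma~\ref{lem:mi}, $\lambda$ is an integer with
$\lambda\le R\le r$ and $\lambda\equiv R\pmod2$. In the Zariski dense case
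$R=r$. This proves Theorem~\ref{thm:integer}.

If $\lambda\ge r-1$, the congruence forces $\lambda=R$. Then $\beta_i=r_i$ on
the image of almost every positive triple, so each $\Gamma\to H_i$ is maximal.
Maximal representations of closed surface groups are quasi-isometric embeddings
\cite{BILW,HS}. As $L\to H$ is algebraic, the matrix norm of the image of
$g\in L$ is bounded by a polynomial in the matrix norm of $g$. Hence $\rho$ is
a quasi-isometric embedding too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
We first check that for every $z\in\check S$ the set $E_z$ of those $y$ for
which $\varphi(y)$ is not transverse to $z$ is null. Suppose it is not. Almost
every point of $S^1$ is conical, so Fatou's theorem gives $\gamma_n\in\Gamma$
such that the complement of $\gamma_nE_z=E_{\gamma_nz}$ has measure at most
$2^{-n}$. We may assume that $\gamma_nz\to z'$. Nontransversality is a closed
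condition, so $E_{z'}$ is conull by the Borel--Cantelli lemma. The essential
image of $\varphi$ is then an invariant set contained in a proper algebraic
subset of $\check S$, contrary to Zariski density.

Now let $\gamma$ be nonperipheral, with fixed points $\gamma^+\ne\gamma^-$ in
$S^1$, and suppose that $\rho(\gamma)$ has translation length zero. Its image
$g\in H$ is then a commuting product $ku$ of an elliptic and a unipotent
element. Choose $n_j\to\infty$ with $k^{n_j}\to1$. Choose $x\ne\gamma^\pm$ such
that $\varphi$ is equivariant along the orbit of $x$ and \eqref{eq:maslov}
holds at $(\gamma^nx,y,z)$ for all $n$ and almost all $(y,z)$. The curve
$t\mapsto u^t\varphi(x)$ is a rational curve in a projective variety, so it has
the same limit $z_\infty$ for $t\to+\infty$ and for $t\to-\infty$. Hence
$\varphi(\gamma^{\pm n_j}x)\to z_\infty$. For almost all $(y,z)$ the triple
$(z_\infty,\varphi(y),\varphi(z))$ is pairwise transverse, and
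\eqref{eq:maslov} gives in the limit
\[
\lambda\orn(\gamma^+,y,z)=\lambda\orn(\gamma^-,y,z).
\]
This is false when $y$ and $z$ lie on different sides of the axis of $\gamma$.
\end{proof}

\section{A distorted weakly maximal representation}

Let $\Sigma$ be closed of genus at least two. Choose disjoint simple closed
curves $C_1,C_2,C_3$ which cut it into two connected surfaces
$\Sigma_1,\Sigma_2$, each bounded by all three curves. Let $T_j$ be the Dehn
twist about $C_j$ and put $\phi=T_1^2T_2^2T_3^{-1}$.

\begin{thm}\label{thm:example}
There is a weakly maximal representation $\rho:\Gamma\to\PSp(14,\RR)$ with
$T(\rho)=|\chi(\Sigma)|$ such that $\rho\circ\phi$ is conjugate to $\rho$. In
particular $\rho$ is not a quasi-isometric embedding.
\end{thm}

On each $\Sigma_k$ the representation will be built from two Fuchsian
representations and a character, and it will commute with a one-parameter
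group. The two halves are glued by exchanging the roles of two commuting
one-parameter groups, as in the flip manifolds of Kapovich and Leeb \cite{KL}.
This gives invariance under $\phi$. To prove weak maximality we play ping-pong
with a cone in $\bigwedge^7\RR^{14}$, in the manner of Perron--Frobenius. The
gluing map is chosen to make a certain $5\times5$ matrix nonnegative.

\subsection{The linear model}
Let $V$ have a symplectic basis consisting of
\[
y_A,\ z_A,\ c_A,\ y_B,\ z_B,\ c_B,\ o
\]
and the corresponding starred vectors, with $\omega(v,v^*)=1$. For
$\nu\in\{A,B\}$ let $V_\nu$ be spanned by $y_\nu,c_\nu,y_\nu^*,c_\nu^*$, and
let $U$ be spanned by the remaining six vectors.

Give $\RR^2$ the area form with $\det(e_1,e_2)=1$. Let $N_0$ be a hyperbolic
plane with isotropic basis $n_\pm$ and $(n_+,n_-)=1$. Give $\Sym^2\RR^2$ the
invariant symmetric form with $(e_1^2,e_2^2)=1$ and
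$(e_1e_2,e_1e_2)=-\frac12$. The formulas
\begin{gather*}
c_\nu=e_1\otimes n_+,\quad y_\nu=e_2\otimes n_+,\quad
c_\nu^*=e_2\otimes n_-,\quad y_\nu^*=-e_1\otimes n_-,\\
z_A=4e_1\otimes e_1e_2,\quad z_B=-e_1\otimes e_1^2,\quad o=e_1\otimes e_2^2,\\
z_A^*=-\tfrac12e_2\otimes e_1e_2,\quad z_B^*=-e_2\otimes e_2^2,\quad
o^*=e_2\otimes e_1^2+3e_1\otimes e_2^2
\end{gather*}
give symplectic identifications $V_\nu=\RR^2\otimes N_0$ and
$U=\RR^2\otimes\Sym^2\RR^2$.

For $g_\nu\in\SL(2,\RR)$ and $x_\nu\in\RR$ let $[g_A,g_B,x_A,x_B]\in\Sp(V)$ act
on $V_\nu$ by $g_\nu\otimes\operatorname{diag}(e^{x_\nu},e^{-x_\nu})$ and on
$U$ by $g_B\otimes\Sym^2g_A$. Let $S$ exchange $n_+$ and $n_-$ in both $V_\nu$
and fix $U$. Conjugation by $S$ changes the signs of $x_A$ and $x_B$. Let $G_0$
be the group generated by all these elements.

Define $\iota\in\Sp(V)$, with $\iota^2=-1$, by
\[
y_A\mapsto z_B\mapsto-y_A,\qquad z_A\mapsto y_B\mapsto-z_A,\qquad
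c_A\mapsto c_B\mapsto-c_A,
\]
the same rules for the starred vectors, and $o\mapsto o^*\mapsto-o$. With
$a(s)=\operatorname{diag}(e^{s/2},e^{-s/2})$ put
\begin{gather*}
t(s)=[1,1,2s,s],\qquad t'(s)=[a(s),a(2s),\tfrac s2,s],\\
h(s)=t'(s)t(-s)=[a(s),a(2s),-\tfrac{3s}2,0].
\end{gather*}
The group $Z=t(\RR)t'(\RR)$ is diagonal in the symplectic basis. The weights of
$(t,t')$ on $y_A,z_A,c_A,y_B,z_B,c_B,o$ are
\[
(2,0),\ (0,1),\ (2,1),\ (1,0),\ (0,2),\ (1,2),\ (0,0).
\]
Hence
\begin{equation}\label{eq:flip}
\iota t(s)\iota^{-1}=t'(s),\qquad \iota t'(s)\iota^{-1}=t(s),\qquad
\iota h(s)\iota^{-1}=h(-s).
\end{equation}

For lines $q_A,q_B\subset\RR^2$ consider the Lagrangian
\[
\Lambda(q_A,q_B)=(q_A\otimes N_0)\oplus(q_B\otimes N_0)\oplus
\big(\RR^2\otimes q_A^2+q_B\otimes q_A\RR^2\big).
\]
This assignment is $G_0$-equivariant, and $\Lambda(q_A,q_B)$ is transverse to
$\Lambda(q_A',q_B')$ if $q_A\ne q_A'$ and $q_B\neq q_B'$. Put
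\[
\xi=e_1-e_2,\quad p=e_1+e_2,\qquad
X=\Lambda(\xi,\xi),\quad P=\Lambda(p,p),\quad Y=\iota X.
\]

\subsection{A nonnegative matrix}
Let $E=\bigwedge^7V$, with the pairing $\langle\cdot,\cdot\rangle$ given by the
wedge product. We identify a Lagrangian with the line that it spans in $E$. The
space $X\cap U$ has the basis $e_1\otimes\xi^2$, $e_2\otimes\xi^2$,
$\xi\otimes\xi p$, that is,
\begin{equation}\label{eq:u}
o-\tfrac12z_A-z_B,\qquad o^*-3o+4z_A^*-z_B^*,\qquad 2o-o^*-z_B-z_B^*.
\end{equation}
Let $u$ be the wedge of these three vectors. Put
\[
\pi_\nu^0=(y_\nu-c_\nu)\wedge(y_\nu^*+c_\nu^*),\qquad
\pi_\nu^+=y_\nu\wedge c_\nu,\qquad \pi_\nu^-=-y_\nu^*\wedge c_\nu^*,
\]
\[
v_0=u\wedge\pi_A^0\wedge\pi_B^0,\qquad
v_{\pm1}=-u\wedge\pi_A^\pm\wedge\pi_B^0,\qquad
v_{\pm2}=-u\wedge\pi_A^\pm\wedge\pi_B^\pm .
\]
The vector $v_0$ represents $X$. Since $S\pi^0_\nu=-\pi^0_\nu$ and
$S\pi_\nu^\pm=-\pi_\nu^\mp$, we have $Sv_j=v_{-j}$.

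\begin{lemma}\label{lem:table}
The matrix $(\langle v_i,\iota v_j\rangle)_{-2\le i,j\le2}$ is a nonzero
multiple of
\[
\begin{pmatrix}
0&0&10&17&24\\ 0&10&7&56&64\\ 10&7&509&40&64\\ 17&56&40&64&0\\ 24&64&64&0&0
\end{pmatrix}.
\]
In particular the entries with $|i+j|\le2$ are nonzero and have a common sign.
\end{lemma}

\begin{proof}
The matrix is symmetric, because the pairing is skew and $\iota^2=-1$. The
images of the vectors \eqref{eq:u} under $\iota$ are
\[
o^*-\tfrac12y_B+y_A,\qquad -o-3o^*+4y_B^*+y_A^*,\qquad 2o^*+o+y_A+y_A^*.
\]
The six vectors are independent. Modulo their span we have
$o\equiv\frac12z_A+z_B$, $o^*\equiv\frac12y_B-y_A$ and
\begin{equation}\label{eq:K}
\begin{pmatrix}y_A^*\\z_A^*\\y_B^*\\z_B^*\end{pmatrix}\equiv
\begin{pmatrix}
1&-1/2&-1&-1\\ 1/2&5/8&-1/4&1\\ -1&1/4&5/8&1/2\\ 1&1&-1/2&1
\end{pmatrix}
\begin{pmatrix}y_A\\z_A\\y_B\\z_B\end{pmatrix}.
\end{equation}
Let $\bar\pi_\nu^\bullet$ be $\pi_\nu^\bullet$ with $y$ replaced by $z$. Then
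$\iota\pi_A^\bullet=\bar\pi_B^\bullet$ and
$\iota\pi_B^\bullet=\bar\pi_A^\bullet$. In a product
$\pi_\nu^\bullet\wedge\bar\pi_\nu^\bullet$ only the coefficient of
$c_\nu\wedge c_\nu^*$ contributes to $v_i\wedge\iota v_j$. Omitting the index
$\nu$, these coefficients are
\[
\begin{array}{c|ccc}
&\bar\pi^-&\bar\pi^0&\bar\pi^+\\ \hline
\pi^-&0&-y^*\wedge z^*&-y^*\wedge z\\
\pi^0&y^*\wedge z^*&-(y-z)\wedge(y^*-z^*)&y\wedge z\\
\pi^+&y\wedge z^*&-y\wedge z&0
\end{array}
\]
Up to a common nonzero factor, $\langle v_i,\iota v_j\rangle$ is therefore
obtained as follows. Wedge the entry for $A$ with the entry for $B$, include
the signs in the definitions of $v_i$ and $v_j$, substitute \eqref{eq:K}, and
take the coefficient of $y_A\wedge z_A\wedge y_B\wedge z_B$. Writing wedges as
products and $\Delta_\nu=(y_\nu-z_\nu)(y_\nu^*-z_\nu^*)$, we find
\[
\begin{array}{c|c|c}
(i,j)&\text{form}&\text{coefficient}\\ \hline
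(0,0)&\Delta_A\Delta_B&-509/64\\
(1,0)&-y_Az_A\Delta_B&-5/8\\
(-1,0)&-y_A^*z_A^*\Delta_B&-7/64\\
(2,0),\ (1,1)&-y_Az_Ay_Bz_B&-1\\
(-2,0),\ (-1,-1)&-y_A^*z_A^*y_B^*z_B^*&-5/32\\
(1,-1)&-y_Az_Ay_B^*z_B^*&-7/8\\
(2,-1)&-y_Az_Ay_Bz_B^*&-1\\
(-2,1)&y_A^*z_A^*y_B^*z_B&-17/64\\
(2,-2)&y_Az_A^*y_Bz_B^*&-3/8
\end{array}
\]
If $|i+j|>2$, one of the two entries is zero.
\end{proof}

\subsection{An invariant cone}
Let $w,b(L)\in\SL(2,\RR)$ be defined by $wp=\xi$, $w\xi=-p$ and
$b(L)\xi=e^L\xi$, $b(L)p=e^{-L}p$. Let $\Phi$ be the finite group generated by
$S$, $[-1,1,0,0]$ and $[1,-1,0,0]$. It fixes $X$ and $P$.

\begin{defi}
For $N\geq1$, let $\Ac$ be the set of elements
\[
g=\sigma\,k\,[b(L_A)w,\,b(L_B)w,\,x_A,\,x_B]\,k'
\]
such that $\sigma\in\Phi$, both $k$ and $k'$ have the form $[a(s),1,0,0]$ with
$|s|\le1/N$, and
\begin{equation}\label{eq:adm}
2L_A-L_B\ge N,\qquad 2L_B-L_A-|x_A-2x_B|\ge N.
\end{equation}
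\end{defi}

These inequalities imply $L_A,L_B\ge N$. They are unaffected by multiplication
by $t(s)$, so that $t(\RR)\Ac=\Ac t(\RR)=\Ac$.

We use the basis of $V$ formed by the vectors $\xi\otimes n_\pm$ and
$p\otimes n_\pm$ of $V_A$ and $V_B$, and the tensors of $\xi,p$ with
$\xi^2,\xi p,p^2$ in $U$. A \emph{monomial} is a wedge of seven of these
vectors, and we declare the monomials orthonormal. Each $v_j$ is a multiple of
a monomial. The \emph{weight} of a monomial is $d=(d_A,d_B)$, where $2d_\nu$ is
the number of its factors from $V_\nu$ involving $n_+$ minus the number
involving $n_-$. This gives a decomposition $E=\bigoplus E_d$ which is
preserved by all $[g_A,g_B,x_A,x_B]$. Writing $d_\nu^\pm=\max(\pm d_\nu,0)$, we
put
\[
I(d)=[-d_A^--d_B^-,\ d_A^++d_B^+]\cap\tfrac12\ZZ .
\]
For $s\in[-2,2]$ let $\delta(s)=(s,0)$ if $|s|\le1$, and
$\delta(s)=(\pm1,s\mp1)$ if $\pm s\ge1$. Then $v_j$ has weight $\delta(j)$, and
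$j\in I(\delta(j))$.

\begin{lemma}\label{lem:eigen}
Assume \eqref{eq:adm} and let $D=[b(L_A),b(L_B),x_A,x_B]$. Write
$Dv_j=e^{\psi(j)}v_j$ and extend $\psi$ linearly between consecutive integers.
If $m$ is a monomial of weight $d$ which is not proportional to any $v_j$, then
its eigenvalue under $D$ is at most $e^{\psi(s)-N/4}$ for some $s\in I(d)$.
\end{lemma}

\begin{proof}
Put $\gamma_\nu^\pm=\pm x_\nu-L_\nu$ and
$f(d)=\psi(0)+2\sum_\nu(d_\nu^+\gamma_\nu^++d_\nu^-\gamma_\nu^-)$. The
logarithms of the eigenvalues of $D$ are $\pm L_\nu\pm x_\nu$ on $V_\nu$. On
$U$ they are $\pm(2L_A+L_B)$, $\pm(2L_A-L_B)$ and $\pm L_B$, and the positive
ones belong to the factors of $u$. Among the factors of $m$ from $V_\nu$, the
number involving $\xi$ exceeds the number involving $p$ by at most
$2-2|d_\nu|$. So the logarithm of the eigenvalue of $m$ is at most $f(d)$. It
is at most $f(d)-N$ unless both of these bounds are attained and the $U$-part
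of $m$ is $u$. Note also that $f(\delta(s))=\psi(s)$.

Suppose first that $d=\delta(s)$, so that $s\in I(d)$. If $s$ is an integer,
the only exception just mentioned is $v_s$. If not, $m$ has an odd number of
factors from $V_A\oplus V_B$, so its $U$-part is not $u$.

Otherwise $d_B\ne0$ and $d_A\neq\epsilon$, where $\epsilon=\pm1$ is the sign of
$d_B$. If $\gamma_B^\epsilon\le-N/4$, then $f(d)\le\psi(d_A)-N/4$ and we take
$s=d_A$. Suppose that $\gamma_B^\epsilon>-N/4$. By \eqref{eq:adm} we have
$\gamma_A^\epsilon\ge2\gamma_B^\epsilon+N$. Hence
$\gamma_A^\epsilon\ge\gamma_B^\epsilon+3N/4$ and
$\gamma_A^{-\epsilon}=-2L_A-\gamma_A^\epsilon<0$. For
$s=\epsilon(d_A^\epsilon+|d_B|)\in I(d)$ this gives
\[
\psi(s)-f(d)\ge2\min(1-d_A^\epsilon,|d_B|)\,
(\gamma_A^\epsilon-\gamma_B^\epsilon)\ge3N/4.\qedhere
\]
\end{proof}

Given nonnegative numbers $\alpha_{-2},\dots,\alpha_2$, we write
$\alpha(j)=\alpha_j$ and $\alpha(j+\frac12)=\sqrt{\alpha_j\alpha_{j+1}}$. For
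$0<\varepsilon\le1$ let $\Cc\subset E$ be the set of vectors $\pm\zeta$, where
\[
\zeta=\sum_j\alpha_jv_j+\sum_d\varrho_d,\qquad \alpha_j\ge0,\quad \alpha_0>0,
\]
and $\varrho_d\in E_d$ satisfies
$\|\varrho_d\|\le\varepsilon\max_{s\in I(d)}\alpha(s)$. This cone is invariant
under $\Phi$.

\begin{lemma}\label{lem:cone}
If $\varepsilon$ is small enough and $N$ is then large enough, we have
\begin{enumerate}
\item $\langle\iota\zeta,\zeta'\rangle\ne0$ for all $\zeta,\zeta'\in\Cc$;
\item $g\iota\,\Cc\subset\Cc$ for all $g\in\Ac$.
\end{enumerate}
\end{lemma}

\begin{proof}
The letter $K$ denotes absolute constants. Let $\zeta$ be as above and put
$\eta_j=\sum_{|i+j|\le2}\alpha_i$, which is positive. For
$s,s'\in\frac12\ZZ\cap[-2,2]$ we have
\begin{equation}\label{eq:interp}
\alpha(s)\le\eta(s')\qquad\text{if }|s+s'|\le2.
\end{equation}
This is clear for integers. If just one of $s,s'$ is not an integer, the
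condition survives rounding it either way. If neither is an integer, it
survives rounding them in opposite directions. In each case we take geometric
means.

Next, $\langle\iota E_d,E_{d'}\rangle\ne0$ implies $|d_B+d_A'|\le1$ and
$|d_A+d_B'|\le1$. To see this, take a wedge of vectors of the symplectic basis,
and let $n(v)\in\{-1,0,1\}$ count the factor $v$ positively and $v^*$
negatively. If the wedge lies in $\iota E_d$ and pairs nontrivially with
$E_{d'}$, then $n(z_A)+n(c_A)=2d_B$ and $n(y_A)+n(c_A)=-2d_A'$. Subtraction
gives the first inequality, and the second is symmetric. It follows that
$|s+s'|\le2$ for all $s\in I(d)$ and $s'\in I(d')$.

Together with \eqref{eq:interp}, this shows that for $v\in E_{d'}$ and
\emph{every} $s'\in I(d')$,
\begin{equation}\label{eq:upper}
|\langle\iota\zeta,v\rangle|\le K\eta(s')\|v\|,\qquad
|\langle\iota\varrho_d,v\rangle|\le K\varepsilon\,\eta(s')\|v\|.
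\end{equation}
By Lemma~\ref{lem:table} it follows, for small $\varepsilon$, that
\begin{equation}\label{eq:lower}
\text{the }\langle\iota\zeta,v_j\rangle\text{ have a common sign, and }
|\langle\iota\zeta,v_j\rangle|\ge\eta_j/K.
\end{equation}

For (1), write $\zeta'=\sum\alpha_j'v_j+\sum\varrho_d'$. The first sum
contributes at least $\sum\alpha_j'\eta_j/K>0$ to
$|\langle\iota\zeta,\zeta'\rangle|$. Apply \eqref{eq:upper} to $\varrho_d'$ at
the point of $I(d)$ where $\alpha'$ is largest. This bounds the contribution of
the second sum by
$K\varepsilon\max_s\alpha'(s)\eta(s)\le K\varepsilon\sum\alpha_j'\eta_j$, and
(1) follows.

For (2), write $g=\sigma kDWk'$ with $W=[w,w,0,0]$. The element $W$ permutes
the monomials up to sign, and $W^{-1}v_j$ is complementary to $v_{-j}$. So the
coefficient of $v_j$ in $Wk'\iota\zeta$ is
\[
\langle\iota\zeta,k'^{-1}v_{-j}\rangle\big/\langle W^{-1}v_j,v_{-j}\rangle .
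\]
The sign of the denominator does not depend on $j$. Indeed $W$ fixes
$\pi^\pm_\nu$, and
\[
W^{-1}\pi_\nu^0\wedge\pi_\nu^0=4\,\pi_\nu^+\wedge\pi_\nu^-
=4\,\pi_\nu^-\wedge\pi_\nu^+.
\]
The element $k'$ preserves weights and is within $K/N$ of the identity. By
\eqref{eq:upper} and \eqref{eq:lower}, for large $N$ the coefficients of the
$v_j$ in $DWk'\iota\zeta$ have a common sign, and their absolute values
$\alpha'_j$ satisfy
\[
\alpha'(s)\ge e^{\psi(s)}\eta(-s)/K.
\]
Let $m$ be any other monomial, of weight $d$, and take $s\in I(d)$ as in
Lemma~\ref{lem:eigen}. Its coefficient in $Wk'\iota\zeta$ is the pairing of
$\iota\zeta$ with a vector of bounded norm in $E_{-d}$, and $-s\in I(-d)$. By
\eqref{eq:upper}, its coefficient in $DWk'\iota\zeta$ is at most
\[
Ke^{\psi(s)-N/4}\eta(-s)\le Ke^{-N/4}\alpha'(s)
\]
in absolute value. Applying $k$ adds an error of norm at most
$(K/N)\max_{I(d)}\alpha'$ in weight $d$, and $\sigma$ preserves $\Cc$. For
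large $N$ this proves (2).
\end{proof}

We fix such $\varepsilon$ and $N$. Every $g\in\Ac$ can be deformed within $\Ac$
as follows. First move $k,k'$ to $1$, then move $(x_A,x_B)$ linearly to $0$,
and finally add a common parameter tending to $+\infty$ to $L_A$ and $L_B$. We
call this the \emph{standard deformation}. By Lemma~\ref{lem:table}, $Y$ is
transverse to $X$, so $WY$ is transverse to $WX=P$. Hence during the last stage
\begin{equation}\label{eq:limit}
gY\to X\qquad\text{and}\qquad g^{-1}P=X.
\end{equation}

\begin{cor}\label{cor:Omega}
There is a path connected $Z$-invariant set $\Omega$ of Lagrangians containing
$X$ such that
\begin{enumerate}
\item every element of $\Omega$ is transverse to every element of
$\iota\Omega$;
\item $g\iota\Omega\subset\Omega$ for all $g\in Z\Ac Z$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\Oc'$ be the set of Lagrangians whose whole $t(\RR)$-orbit lies in $\Cc$.
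Let $\Oc$ be the path component of $X$ in $\Oc'$. It is $t(\RR)$-invariant. Put
$\Omega=Z\Oc=t'(\RR)\Oc$.

By \eqref{eq:flip}, a pair in $\Omega\times\iota\Omega$ can be moved into
$\Oc\times\iota\Oc$ by an element of $Z$. So (1) follows from
Lemma~\ref{lem:cone}(1). Since $Z\iota\Omega=t(\RR)\iota\Oc$, for (2) it is
enough to show that $g\iota\Oc\subset\Oc$ for $g\in\Ac$. By
Lemma~\ref{lem:cone}(2), $g\iota\Oc$ is a path connected subset of $\Oc'$. It
contains $gY$, which the standard deformation joins to $X$ inside $\Oc'$.
\end{proof}

\subsection{Pinched hyperbolic structures}
We now realize elements of $\Ac$ geometrically. In the hyperbolic plane with
boundary $\mathbb P(\RR^2)$, the \emph{standard configuration} consists of the
oriented geodesic from $e_2$ to $e_1$, the point where it meets the geodesic
from $p$ to $\xi$, and the side containing $\xi$. Orient $\partial\Sigma_k$ so
that $\Sigma_k$ lies on the corresponding side. The two orientations which
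$C_j$ receives in this way are opposite.

For small $\ell>0$ put $(\ell_1,\ell_2,\ell_3)=(\ell,\ell,2\ell)$. Take
hyperbolic metrics $m_A$ and $m_B$ on $\Sigma_k$ in which $C_j$ is geodesic, of
length $\ell_j$ and $2\ell_j$ respectively. Keep all other Fenchel--Nielsen
coordinates fixed.

\begin{lemma}\label{lem:pinch}
For small $\ell$ we can choose $m_A$ and $m_B$ in their isotopy classes, and a
closed $1$-form $\theta$ on $\Sigma_k$, with the following properties.
\begin{enumerate}
\item On the boundary, $ds_B=2\,ds_A$. Moreover $\theta=-\frac32ds_A$ on $C_1$
and $C_2$, and $\theta=\frac32ds_A$ on $C_3$.
\item Take two distinct boundary lines of the universal cover of $\Sigma_k$.
Let $2L_\nu$ be their distance for $m_\nu$, and let $q,q'$ be the feet of their
common perpendicular for $m_B$. Then the feet for $m_A$ are within
$m_A$-distance $1/N$ of $q$ and $q'$, and \eqref{eq:adm} holds with
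$x_A=\int_{q'}^q\theta$ and $x_B=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each metric remove the collar of $C_j$ bounded by the equidistant curve of
length $1$. Its width $w_\nu$ satisfies $\ell_j\cosh w_A=2\ell_j\cosh w_B=1$,
so $w_A-w_B\to\log2$. As $\ell\to0$, both remaining surfaces converge smoothly
to the same truncated cusped surface. We identify them with it by
diffeomorphisms which are $C^1$-close to isometries and preserve arclength on
the boundary. On the collars we use coordinates $\vartheta\in\RR/\ZZ$ and
$0\le\mathsf r\le w_B$ in which
\[
m_B=d\mathsf r^2+4\ell_j^2\cosh^2\!\mathsf r\,d\vartheta^2,\qquad
m_A=d\mathsf r_A^2+\ell_j^2\cosh^2\!\mathsf r_A\,d\vartheta^2.
\]
Here $\mathsf r_A=\mathsf r$ for $\mathsf r\le2$, and $\mathsf r_A$ maps
$[2,w_B]$ affinely onto $[2,w_A]$. Put $\theta=\mp\frac32\ell_j\,d\vartheta$ on
the collars, with the signs prescribed in (1). The three periods add up to
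zero, so $\theta$ extends as a closed form which is $O(\ell)$ outside the
collars. This gives (1).

The ratio $\cosh\mathsf r_A/(2\cosh\mathsf r)$ lies between $\frac12$ and
$1+o(1)$, and it is at least $\frac23$ for $\mathsf r\ge w_B/2$. Hence
$|v|_B\le2|v|_A$ for all tangent vectors $v$, and $|v|_B\le\frac32|v|_A$ on the
outer half of each collar.

We also have $|v|_A+2|\theta(v)|\le2|v|_B$ everywhere. For $\mathsf r\le2$ this
follows from the elementary inequality
\[
\sqrt{\mathsf x^2+\mathsf y^2}+3|\mathsf y|\le2\sqrt{\mathsf x^2+4\mathsf y^2},
\]
applied to $\mathsf x=d\mathsf r(v)$ and
$\mathsf y=\ell_j\cosh\mathsf r\,d\vartheta(v)$. Elsewhere we have
$|v|_A\le(1+o(1))|v|_B$ and
$2|\theta(v)|\le\frac{3}{2\cosh2}|v|_B<\frac25|v|_B$, so the constant $2$ can
be replaced by $\frac32$ there.

A path joining points $q,q'$ of distinct boundary lines crosses a collar. Let
$d_\nu$ be the $m_\nu$-distance of these points. Integrating the two estimates
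along the geodesics of $m_A$ and $m_B$ respectively gives
\[
d_B\le2d_A-w_0/4,\qquad d_A+2\Big|\int_{q'}^q\theta\Big|\le2d_B-w_0/4,
\]
where $w_0$, the least of the widths $w_B$, tends to infinity as $\ell\to0$.

It remains to compare the feet. Fix a boundary line $C$ and one other line
$C'$. Their common perpendiculars for $m_A$ and $m_B$ are radial in the two end
collars, and in between they converge to the same geodesic. So their feet on
$C$ differ by $o(1)$ in the coordinate $\vartheta$. Every other boundary line
lies between two consecutive translates of $C'$ under the stabilizer of $C$,
and feet are ordered along $C$ in the same way as the lines. Hence for all
lines the two feet differ by at most $2$ in $\vartheta$, that is, by $O(\ell)$
in distance. For $q,q'$ as in (2) we therefore have $d_B=2L_B$ and
$d_A=2L_A+O(\ell)$, and (2) follows.
\end{proof}

\subsection{The gluing}
Let $\rho_A,\rho_B:\pi_1(\Sigma_k)\to\SL(2,\RR)$ be lifts of the holonomies of
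$m_A$ and $m_B$, chosen to be connected by a path of lifted hyperbolic
structures. Corresponding boundary traces then have the same sign. Define
\[
\rho_k(\gamma)=\Big[\rho_A(\gamma),\rho_B(\gamma),\int_\gamma\theta,0\Big]
\in G_0 .
\]
Let $\Theta$ be a primitive of $\theta$ on the universal cover. For a point $q$
on a boundary line, let $F_\nu(q)\in\SL(2,\RR)$ carry the standard
configuration to that line, the point $q$ and the side of the surface, in the
metric $m_\nu$. The \emph{frame} at $q$ is
\[
F(q)=[F_A(q),F_B(q),\Theta(q),0]\,S^{\epsilon},
\]
where $\epsilon=0$ over $C_1,C_2$ and $\epsilon=1$ over $C_3$. We choose the
signs of the $F_\nu$ continuously along each line, and so that $F$ is
$\rho_k$-equivariant modulo $\pm1$. This is possible by the condition on the
traces.

By Lemma~\ref{lem:pinch}(1), moving $q$ forward by $m_A$-length $s$ multiplies
$F(q)$ on the right by $h(s)$. If $q,q'$ are the $m_\nu$-feet of the common
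perpendicular of two lines, then $F_\nu(q')^{-1}F_\nu(q)=\pm b(L_\nu)w$. So
Lemma~\ref{lem:pinch}(2) gives
\begin{equation}\label{eq:passage}
F(q')^{-1}F(q)\in Z\Ac Z\qquad
\text{for all $q,q'$ on distinct boundary lines.}
\end{equation}

Glue $\Sigma_1$ to $\Sigma_2$ by $m_A$-isometries of the boundary curves. Glue
the flat $\PSp(V)$-bundles of $\rho_1$ and $\rho_2$ by identifying
$F^{(1)}(q)\,\iota$ with $F^{(2)}(q)$, where $F^{(k)}$ is the frame coming from
$\Sigma_k$. This respects the flat structures, because
$h(s)\iota=\iota h(-s)$. Let $\rho:\Gamma\to\PSp(V)$ be the holonomy of the
resulting bundle.

\begin{lemma}\label{lem:twist}
The representations $\rho\circ\phi$ and $\rho$ are conjugate.
\end{lemma}

\begin{proof}
Up to replacing $\phi$ by its inverse, twisting changes the gluing map $\iota$
along $C_j$ to
\[
h(s_j)\,\iota=t(-s_j)\,\iota\,t(s_j),\qquad
(s_1,s_2,s_3)=(2\ell_1,2\ell_2,-\ell_3)=(2\ell,2\ell,-2\ell).
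\]
The new gluing thus identifies $F^{(1)}t(-s_j)\iota$ with $F^{(2)}t(-s_j)$. The
element $t(-2\ell)$ centralizes $\rho_k$, so it is an automorphism of the flat
bundle over each $\Sigma_k$. Since $S$ inverts $t$, we have
$t(-2\ell)F=F\,t(-s_j)$ over $C_j$ for all three values of $j$. These two
automorphisms therefore carry the old gluing to the new one.
\end{proof}

\subsection{The bounded K\"ahler class}
Let $\beta$ be the Maslov index. We recall its standard properties
\cite{LV,BILW}. It is a bounded invariant alternating cocycle, defined on all
triples of Lagrangians. It is locally constant on pairwise transverse triples.
For fixed $\Lambda_1,\Lambda_2$, the function
$\beta(\Lambda_1,\Lambda_2,\cdot)$ is locally constant on the Lagrangians
transverse to both. For every Lagrangian $\Lambda$, the cocycle
$\frac12\beta(\rho(\gamma_0)\Lambda,\rho(\gamma_1)\Lambda,
\rho(\gamma_2)\Lambda)$ represents $\rho^*\kgb$.

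The lifts of the curves $C_j$ cut $\widetilde\Sigma$ into \emph{regions}, which
are the vertices of a tree. A \emph{half-plane} is one side of such a lift.
Trivialize the flat bundle over $\widetilde\Sigma$. For a half-plane $\Hc$, let
$F$ be a frame on $\partial\Hc$ of the adjacent region inside $\Hc$, and put
$\Omega(\Hc)=F\Omega$. This does not depend on the point of $\partial\Hc$ used,
and it is equivariant. The complementary half-plane receives the set
$F\iota\Omega$. By \eqref{eq:passage} and Corollary~\ref{cor:Omega},
$\Hc\subset\Hc'$ implies $\Omega(\Hc)\subset\Omega(\Hc')$, and disjoint
half-planes have transverse sets.

\begin{lemma}\label{lem:tripod}
There is a sign $\epsilon_0$ with the following property. Let
$\Hc_1,\Hc_2,\Hc_3$ be the half-planes beyond three distinct boundary lines of
a region. Then $\beta=\epsilon_0\orn(\Hc_1,\Hc_2,\Hc_3)$ on
$\Omega(\Hc_1)\times\Omega(\Hc_2)\times\Omega(\Hc_3)$.
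\end{lemma}

\begin{proof}
Let $F_1,F_2,F_3$ be frames of the region on the three lines. We may assume
that they lie in $G_0$. The sets $\Omega(\Hc_i)=F_i\iota\Omega$ are connected
and pairwise transverse, so $\beta$ is constant on their product, with value
$\beta(F_1Y,F_2Y,F_3Y)$. Put
\[
\tau(g)=\beta(gY,Y,P)+\beta(gY,P,gP).
\]
By the cocycle identity we have, for any Lagrangian $\Lambda$,
\begin{equation}\label{eq:quad}
\tau(g)=\beta(gY,Y,\Lambda)+\beta(Y,P,\Lambda)+\beta(P,gP,\Lambda)
+\beta(P,Y,g^{-1}\Lambda).
\end{equation}
Summation over $(i,j)=(1,2),(2,3),(3,1)$ gives
\begin{equation}\label{eq:prism}
\beta(F_1Y,F_2Y,F_3Y)-\beta(F_1P,F_2P,F_3P)=\sum\tau(F_j^{-1}F_i).
\end{equation}

We claim that $\tau$ vanishes on $Z\Ac Z$. For $g$ in this set, $gY$ is
transverse to $Y$ by Corollary~\ref{cor:Omega}. Also $gP$ is transverse to $P$,
because both $\SL(2,\RR)$-components of $g$ send the arc from $e_1$ to $e_2$
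containing $p$ into the opposite arc. Taking $\Lambda$ generic in
\eqref{eq:quad}, we see that $\tau$ is locally constant on $Z\Ac Z$. Now move
the two factors from $Z$ to the identity and apply the standard deformation. By
\eqref{eq:limit},
\[
\tau(g)=\lim\big(\beta(gY,Y,P)+\beta(Y,g^{-1}P,P)\big)
=\beta(X,Y,P)+\beta(Y,X,P)=0.
\]
So the right side of \eqref{eq:prism} vanishes, by \eqref{eq:passage}.

We have $F_iP=\Lambda(q_{A,i},q_{B,i})$, where $q_{\nu,i}$ lies in the arc cut
off by the $i$-th line for $m_\nu$. Both triples $(q_{\nu,i})_i$ have the
cyclic order of the half-planes. Applying an element of $G_0$, we may assume
that $q_{A,i}=q_{B,i}=q_i$. Under the diagonal $\SL(2,\RR)$ we have
$V=\RR^2\otimes M$, where $M=N_0\oplus N_0\oplus\Sym^2\RR^2$ has signature
$-1$. The maps $q\mapsto\Lambda(q,q)$ and $q\mapsto q\otimes M$ are both
equivariant. As in \eqref{eq:prism}, their Maslov cocycles differ by the
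coboundary of an invariant antisymmetric function on pairs of lines. Such a
function is zero, because $\SL(2,\RR)$ is doubly transitive on lines. The
Maslov cocycle of the second map is the signature of $M$ times that of $\RR^2$.
Hence it equals $\pm\orn$, with a sign independent of the region.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Choose an end of the tree of regions which corresponds to a point
$x\in\partial\widetilde\Sigma$ with trivial stabilizer. Let $\Hc_n$ be the
half-planes shrinking to $x$ and choose $\Lambda_n\in\Omega(\Hc_n)$. The
cocycles
\[
\beta_n(\gamma_0,\gamma_1,\gamma_2)=
\beta(\rho(\gamma_0)\Lambda_n,\rho(\gamma_1)\Lambda_n,\rho(\gamma_2)\Lambda_n)
\]
all represent $2\rho^*\kgb$. They differ from $\beta_1$ by coboundaries of
uniformly bounded invariant cochains, so any pointwise limit of them represents
the same class. For distinct $\gamma_0,\gamma_1,\gamma_2$, apply
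Lemma~\ref{lem:tripod} to the center of the tripod spanned by the three ends.
It shows that
\[
\beta_n(\gamma_0,\gamma_1,\gamma_2)=
\epsilon_0\orn(\gamma_0x,\gamma_1x,\gamma_2x)
\]
for large $n$. If two of the $\gamma_i$ coincide, both sides vanish. Hence
$\rho^*\kgb=\epsilon_0\ksb$. Conjugating by an antisymplectic map if necessary,
we obtain \eqref{eq:lambda} with $\lambda=1$.

By Lemma~\ref{lem:twist} there is $g\in\PSp(V)$ with
$\rho(\phi^n\gamma)=g^n\rho(\gamma)g^{-n}$ for all $\gamma$ and $n$. Let
$\gamma$ cross $C_1$ essentially. The length of the closed geodesic
$\phi^n\gamma$ grows linearly in $n$, so $(\phi^n\gamma)^n$ has word length at
least a constant times $n^2$. Its image $g^n\rho(\gamma)^ng^{-n}$ moves a base
point of the symmetric space by $O(n)$. So $\rho$ is not a quasi-isometric
embedding.
\end{proof}

\section{Comparison to other classes of representations}

Let $\Sigma$ be closed and let $G$ be of tube type. As in \cite{BBHIW11}, write
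$\Hom^*_{wm}$ and $\Hom^*_{\check S\text{-}An}$ for the weakly maximal and the
Shilov-Anosov representations of positive Toledo number, and $\Hom_{di}$ for
the discrete and faithful ones. Let $\Hom_{qi}$ be the set of quasi-isometric
embeddings, and let $\Hom_{+}$ be the set of representations for which every
nontrivial element has positive translation length. Anosov representations are
quasi-isometric embeddings \cite{GW}. Together with
Theorem~\ref{thm:parabolic}, this refines the inclusions of
\cite{BBHIW11,BBHIW17} to
\[
\Hom_{max}\subset\Hom^*_{\check S\text{-}An}\subset
\Hom^*_{wm}\cap\Hom_{qi}\subset\Hom^*_{wm}\subset\Hom_{di}\cap\Hom_+ .
\]
The third inclusion is an equality in rank at most two, by
Theorem~\ref{thm:qi}. It is strict for $\PSp(14,\RR)$ in every genus, by
Theorem~\ref{thm:example}. The same example separates weakly maximal from
maximal representations in a second way, since $\phi$ has infinite order.

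\begin{cor}
For every closed surface of genus at least two, the action of the mapping class
group on $\Hom^*_{wm}(\Gamma,\PSp(14,\RR))/\PSp(14,\RR)$ has an infinite
stabilizer. In particular it is not proper.
\end{cor}

The representation of Theorem~\ref{thm:example} extends to the fundamental
group of the mapping torus of $\phi$, a graph manifold. Its distortion reflects
the known quadratic distortion of fiber subgroups in such groups \cite{HN}. We
do not know whether the distortion of a weakly maximal representation of
nonzero Toledo number can be worse than quadratic, nor whether distortion
occurs in ranks three to six.

\begin{thebibliography}{99}

\bibitem{BBHIW11} G.~Ben Simon, M.~Burger, T.~Hartnick, A.~Iozzi and
A.~Wienhard, \emph{Weakly maximal representations of surface groups}, research
announcement, arXiv:1112.0449.

\bibitem{BBHIW16} G.~Ben Simon, M.~Burger, T.~Hartnick, A.~Iozzi and
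A.~Wienhard, \emph{On order preserving representations}, J. London Math. Soc.
\textbf{94} (2016); arXiv:1601.02232.

\bibitem{BBHIW17} G.~Ben Simon, M.~Burger, T.~Hartnick, A.~Iozzi and
A.~Wienhard, \emph{On weakly maximal representations of surface groups},
J. Differential Geom. \textbf{105} (2017), 375--404; arXiv:1305.2620.

\bibitem{BILW} M.~Burger, A.~Iozzi, F.~Labourie and A.~Wienhard, \emph{Maximal
representations of surface groups: symplectic Anosov structures}, Pure Appl.
Math. Q. \textbf{1} (2005); arXiv:math/0506079.

\bibitem{BIW07} M.~Burger, A.~Iozzi and A.~Wienhard, \emph{Hermitian symmetric
spaces and K\"ahler rigidity}, Transform. Groups \textbf{12} (2007), 5--32.

\bibitem{BIW10} M.~Burger, A.~Iozzi and A.~Wienhard, \emph{Surface group
representations with maximal Toledo invariant}, Ann. of Math. \textbf{172}
(2010), 517--566.

\bibitem{GW} O.~Guichard and A.~Wienhard, \emph{Anosov representations: domains
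of discontinuity and applications}, Invent. Math. \textbf{190} (2012),
357--438.

\bibitem{HS} T.~Hartnick and T.~Strubel, \emph{Cross ratios, translation
lengths and maximal representations}, Geom. Dedicata \textbf{161} (2012),
285--322.

\bibitem{HN} G.~C.~Hruska and H.~T.~Nguyen, \emph{Distortion of surfaces in
graph manifolds}, Algebr. Geom. Topol. \textbf{19} (2019); arXiv:1703.07458.

\bibitem{KL} M.~Kapovich and B.~Leeb, \emph{3-manifold groups and nonpositive
curvature}, Geom. Funct. Anal. \textbf{8} (1998), 841--852.

\bibitem{LV} G.~Lion and M.~Vergne, \emph{The Weil representation, Maslov index
and theta series}, Progress in Mathematics 6, Birkh\"auser, 1980.

\bibitem{W} A.~Wienhard, \emph{The action of the mapping class group on maximal
representations}, Geom. Dedicata \textbf{120} (2006), 179--191.

\end{thebibliography}
\end{document}
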